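\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the sharp bound on Herman's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Haslegrave showed that Herman's algorithm on a ring of $N$ processors stabilises in expected time less than $(\pi^2-8)N^2/12$, and the constant was later improved to the optimal $4/27$. We give a short proof of both bounds, using only the variance of a sum of independent signs and the inequality $(-1)^k\geqslant 1-2k$. The bound we obtain is attained for every $N\geqslant 3$.
\end{abstract}

\section{Introduction}
Herman's algorithm \cite{Her90} is a randomised example of self-stabilisation in the sense of Dijkstra \cite{Dij74}. There are $N\geqslant 3$ processors in a ring, and an odd number of them hold a token. In each round every token, independently of the others, stays where it is or moves one place clockwise, each with probability $\frac12$. Two tokens which finish a round at the same processor are both destroyed. A state with a single token is called \emph{stable}, and we write $T$ for the number of rounds needed to reach one.

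Herman proved that $\E(T)=O(N^2\log N)$, and the logarithm was removed in \cite{FMP06,MM05,Nak05}. McIver and Morgan \cite{MM05} found that $\E(T)=4abc/N$ for three tokens separated by distances $a,b,c$, and conjectured that no starting state is worse than three equally-spaced tokens. Feng and Zhang \cite{FZ15} and Haslegrave \cite{Has14} analysed a cubic polynomial in the distances between tokens, obtaining the bounds $N^2/6$ and $(\pi^2-8)N^2/12$ respectively. The conjectured bound $4N^2/27$ then received two independent proofs. Bruna, Grigore, Kiefer, Ouaknine and Worrell \cite{BGKOW} subtract a quintic correction from the cubic, and maximise the result over simplices of every even dimension. Cs\'oka, M\'esz\'aros and Pongr\'acz \cite{CMP}, whose proof is the simpler of the two and the closest to ours, follow a trigonometric potential until three tokens remain, and then switch to the formula of McIver and Morgan. The switch requires an inequality comparing the trigonometric potential with the cubic on all three-token states.

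We take from \cite{CMP} the idea of using a second potential when there are five or more tokens. Our contribution is the choice of potentials. We encode a state by a sequence of signs, in a variant of Herman's own implementation by bits, and consider the mean square of the sum of the signs in a sliding window. Two windows are used, of lengths about $N/3$ and $2N/3$. One variance calculation gives the drift of both, and since the two potentials are $W_m+W_\ell$ and $W_\ell$, where $W_m$ and $W_\ell$ belong to the short and long window, comparing them only requires a lower bound on $W_m$. This comes from counting sign changes. There is no optimisation in several variables beyond AM--GM for three numbers, and neither annihilations nor three-token states need a separate calculation. No earlier result is used in proving the bound.

\section{The window function and inequality}
A \emph{pattern} is a function $\sigma:\mathbb{Z}\to\{-1,1\}$ with $\sigma(x+N)=-\sigma(x)$ for all $x$. We call $x$ a \emph{change} if $\sigma(x)\neq\sigma(x-1)$. The set of changes has period $N$, and the number $K$ of changes in a period is odd. Write $\avg{g}$ for the average of an $N$-periodic function $g(x)$ over a period. For $0\leqslant n\leqslant N$, let $k_n(x)$ be the number of changes among $x+1,\ldots,x+n$, so that
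\begin{equation}\label{basic}
\sigma(x)\sigma(x+n)=(-1)^{k_n(x)}\qquad\text{and}\qquad\avg{k_n}=Kn/N\,.
\end{equation}
Define the window sum and its mean square by
\[
h_n(x)=\sigma(x+1)+\cdots+\sigma(x+n)\,,\qquad W_n(\sigma)=\avg{h_n^2}\,.
\]
We first show that $W_n$ can only be small if there are many changes.

\begin{lemma}\label{inequality}
If $\sigma$ has $K$ changes in a period and $1\leqslant n\leqslant N$, then
\[
W_n(\sigma)\geqslant f_K(n):=n^2-\frac{2K(n^3-n)}{3N}\,,
\]
with equality when $K=1$.
\end{lemma}
\begin{proof}
For each integer $k\geqslant 0$ we have $(-1)^k\geqslant 1-2k$, with equality for $k\leqslant 1$. So for $1\leqslant i,j\leqslant n$, \eqref{basic} gives
\[
\avg{\sigma(x+i)\sigma(x+j)}\geqslant 1-2K|i-j|/N\,,
\]
with equality when $K=1$. Sum over $i$ and $j$, using $\sum_{i,j}|i-j|=(n^3-n)/3$.
\end{proof}

The \emph{update} of $\sigma$ is the following random pattern $\tilde\sigma$. Select each residue class modulo $N$ independently with probability $\frac12$, and set $\tilde\sigma(x)=\sigma(x-1)$ if the class of $x$ is selected and $\tilde\sigma(x)=\sigma(x)$ otherwise.

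\begin{lemma}\label{drift}
For $1\leqslant n\leqslant N$, let $p_n$ be the proportion of $x$ in a period for which $k_n(x)$ is odd. Then
\[
\E(W_n(\tilde\sigma))=W_n(\sigma)+Kn/N-p_n\,.
\]
Moreover, $p_n+p_{N-n}=1$ for $1\leqslant n<N$.
\end{lemma}
\begin{proof}
The sign $\tilde\sigma(y)$ has mean $\frac12(\sigma(y)+\sigma(y-1))$, and its variance is $1$ if $y$ is a change and $0$ otherwise. Any $n\leqslant N$ consecutive signs of $\tilde\sigma$ are independent, so its window sum $\tilde h_n(x)$ has mean $\frac12(h_n(x)+h_n(x-1))$ and variance $k_n(x)$. Hence
\[
\E\big(\tilde h_n(x)^2\big)=\frac{h_n(x)^2+h_n(x-1)^2}{2}-\left(\frac{h_n(x)-h_n(x-1)}{2}\right)^{2}+k_n(x)\,.
\]
Since $h_n(x)-h_n(x-1)=\sigma(x+n)-\sigma(x)$, the subtracted square is $1$ if $k_n(x)$ is odd and $0$ otherwise. Averaging over $x$ proves the first statement. For the second, $k_n(x)+k_{N-n}(x+n)=K$ is odd, so exactly one of the two terms is odd.
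\end{proof}

\section{Relating Herman's algorithm to windows}
Label the processors clockwise by the integers modulo $N$. As the number of tokens is odd, each state has a pattern whose changes are exactly the positions of the tokens. This pattern is unique up to an overall sign, which does not affect $W_n$.

A round of the algorithm is precisely an update of the pattern. Indeed, the update reverses the sign at each change with probability $\frac12$, independently for different processors, and leaves all other signs alone. Regard a reversal at $x$ as the token at $x$ moving to $x+1$. Each reversal at $x$ toggles whether $x$ is a change and whether $x+1$ is a change. So $x$ is a change of $\tilde\sigma$ if and only if processor $x$ either keeps a token or receives one, but not both, and this is Herman's rule.

Write $N=3m+e$ with $e\in\{-1,0,1\}$, put $\ell=N-m=2m+e$, and define
\[
Y(\sigma)=W_\ell(\sigma)+\max\{W_m(\sigma),\,f_3(m)\}\,.
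\]

\begin{theorem}\label{submartingale}
If $\sigma$ is not stable then $\E(Y(\tilde\sigma))\geqslant Y(\sigma)+2$.
\end{theorem}
\begin{proof}
Here $K\geqslant 3$. If $W_m(\sigma)\geqslant f_3(m)$ then, by Lemma \ref{drift} and $\ell+m=N$,
\[
\E(Y(\tilde\sigma))\geqslant\E\big(W_\ell(\tilde\sigma)+W_m(\tilde\sigma)\big)=Y(\sigma)+K-1\geqslant Y(\sigma)+2\,.
\]
If $W_m(\sigma)<f_3(m)$ then $K\neq 3$ by Lemma \ref{inequality}, so $N\geqslant K\geqslant 5$ and $\ell\geqslant(2N-1)/3\geqslant 3N/5$. Lemma \ref{drift} and $p_\ell\leqslant 1$ now give
\[
\E(Y(\tilde\sigma))\geqslant\E(W_\ell(\tilde\sigma))+f_3(m)\geqslant Y(\sigma)+K\ell/N-1\geqslant Y(\sigma)+2\,.\qedhere
\]
\end{proof}

The main result follows by the usual drift argument (as in \cite{MM05,BGKOW}), which we give in full.

\begin{theorem}\label{main}
Let $m$ be the nearest integer to $N/3$. From any starting state on $N$ processors,
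\[
\E(T)\leqslant\frac{4m^2(N-2m)}{N}\leqslant\frac{4}{27}N^2<\frac{\pi^2-8}{12}N^2\,.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{inequality}, a stable pattern has $W_\ell=f_1(\ell)$ and $W_m=f_1(m)\geqslant f_3(m)$. As $\ell^3+m^3=N(\ell^2-\ell m+m^2)$, the value of $Y$ at every stable pattern is
\[
Y^*=f_1(\ell)+f_1(m)=(N^2+2)/3\,.
\]
There are finitely many patterns, and by Theorem \ref{submartingale} one which maximises $Y$ must be stable. Thus $Y\leqslant Y^*$ everywhere.

Let $\sigma_t$ be the pattern after $t$ rounds. Stable patterns remain stable, so Theorem \ref{submartingale} gives $\E(Y(\sigma_{t+1}))-\E(Y(\sigma_t))\geqslant 2\,\mathbb{P}(T>t)$. Summing over $t\geqslant 0$,
\[
2\,\E(T)\leqslant Y^*-Y(\sigma_0)\,.
\]
If $e\neq 0$ then $\ell$ is odd, so a sum of $\ell$ signs is never zero. In all cases, therefore, $W_\ell\geqslant e^2$ and $Y(\sigma_0)\geqslant e^2+f_3(m)$. Using $N=3m+e$ and $e^3=e$, we obtain
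\begin{align*}
2N\,\E(T)&\leqslant\tfrac13N(N^2+2)-N(m^2+e^2)+2(m^3-m)\\
&=(9m^3+9m^2e+3me^2+2m+e)\\
&\qquad-(3m^3+m^2e+3me^2+e)+2(m^3-m)\\
&=8m^2(m+e)\,.
\end{align*}
Since $m+e=N-2m$, this is the first inequality. The second is AM--GM for the numbers $m$, $m$ and $N-2m$, and the third is equivalent to $\pi^2>88/9$.
\end{proof}

By the formula of McIver and Morgan, three tokens at distances $m$, $m$ and $N-2m$ attain the first bound. Theorem \ref{main} therefore gives the exact worst case for every $N\geqslant 3$, whether or not $N$ is divisible by $3$.

Finally, we record how the cubic of \cite{FZ15,Has14}, called $\operatorname{steg}$ in \cite{Has14}, appears here. By Lemma \ref{drift}, $\frac12(Y^*-W_\ell-W_m)$ decreases by $(K-1)/2$ per round on average, and it vanishes at stable states. It is therefore the expected total cost studied in \cite{Has14}, which is shown there to equal $\frac4N\operatorname{steg}$. Splitting this known quantity between two windows is what makes the proof short.

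\begin{thebibliography}{9}

\bibitem{BGKOW} M. Bruna, R. Grigore, S. Kiefer, J. Ouaknine and J. Worrell, Proving the Herman-protocol conjecture, \emph{Proc.\ ICALP 2016}, LIPIcs \textbf{55}, 104:1--104:12. arXiv:1504.01130.

\bibitem{CMP} E. Cs\'oka, Sz. M\'esz\'aros and A. Pongr\'acz, Generalized solution for the Herman Protocol Conjecture, arXiv:1504.06963 (an extended version of a 2015 manuscript).

\bibitem{Dij74} E. W. Dijkstra, Self-stabilizing systems in spite of distributed control, \emph{Comm.\ ACM} \textbf{17} (1974), 643--644.

\bibitem{FZ15} Y. Feng and L. Zhang, A nearly optimal upper bound for the self-stabilization time in Herman's algorithm, \emph{Distrib.\ Comput.} \textbf{28} (2015), 233--244.

\bibitem{FMP06} L. Fribourg, S. Messika and C. Picaronny, Coupling and self-stabilization, \emph{Distrib.\ Comput.} \textbf{18} (2006), 221--232.

\bibitem{Has14} J. Haslegrave, Bounds on Herman's algorithm, arXiv:1405.5209 (2014).

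\bibitem{Her90} T. Herman, Probabilistic self-stabilization, \emph{Inform.\ Process.\ Lett.} \textbf{35} (1990), 63--67.

\bibitem{MM05} A. McIver and C. Morgan, An elementary proof that Herman's Ring is $\Theta(N^2)$, \emph{Inform.\ Process.\ Lett.} \textbf{94} (2005), 79--84.

\bibitem{Nak05} T. Nakata, On the expected time for Herman's probabilistic self-stabilizing algorithm, \emph{Theoret.\ Comput.\ Sci.} \textbf{349} (2005), 475--483.

\end{thebibliography}

\end{document}
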